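\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ud}{\,\mathrm{d}}

\begin{document}
\title{On the Secrecy Capacity of Multi-Antenna Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study secure transmission from a source with $n_t$ antennas to a
single-antenna destination over a block fading channel with long
coherence intervals. The source knows the main channel. The eavesdropper
has $n_e<n_t$ antennas and a Rayleigh fading channel that the source does
not know. We prove that beamforming with Gaussian artificial noise and
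rate adaptation achieves the secrecy capacity exactly, at every SNR,
whenever the total power gain of the main channel is at least $A\log n_t$
times the mean power gain of one eavesdropper link. The constant $A$
depends only on $n_e$. Since beamforming gain grows linearly in $n_t$,
this covers every sufficiently large array with a line-of-sight main
channel. For arbitrary main channel fading, the same scheme loses at most
one bit times the probability that the condition fails. The converse
holds for every coherence length and every code, including codes whose
jamming signal is structured or depends on the message.
\end{abstract}

\section{Introduction}
Shannon \cite{Shan} formulated secrecy without computational assumptions,
and Wyner \cite{Wyner} showed that channel noise can take the place of a
secret key. Csisz\'ar and K\"orner \cite{CK} expressed the secrecy
capacity of a general memoryless channel as the maximum of
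$I(V;Y)-I(V;Z)$ over the input $X$ and an auxiliary variable $V$. This
maximization is not concave, and it has seldom been solved when the
source lacks the eavesdropper's Channel State Information (CSI). Gopala,
Lai and El Gamal \cite{GLE} solved it for one transmit antenna and long
coherence intervals. In their scheme, the rate in each interval matches
the capacity of the main channel, so that even a strong eavesdropper
learns no more in that interval than the destination does.

With several antennas, the source can also jam the eavesdropper in the
null space of the main channel. This is the artificial noise scheme of
Goel and Negi \cite{GN}. Khisti and Wornell \cite{KW} found the secrecy
capacity when all channels are known, and gave upper and lower bounds
when only the main channel is known. Gaussian inputs for the latter
problem were optimized in \cite{ZM,LP,LLLS}, but its capacity has
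remained open \cite{LLLS,RAA}. Optimality results such as
\cite{LL,LAGR} concern a different case, in which the source knows only
the statistics of two suitably ordered channels.

In this paper, we ask whether any code can improve on the combination of
\cite{GLE} and \cite{GN}. We show that none can, at any SNR, once the
main channel gain exceeds a threshold of order $\log n_t$. To our
knowledge, this is the first exact secrecy capacity result at finite SNR
for this model. We first treat a fixed main channel and then allow it to
fade. The threshold constant is large and we have not optimized it. Below
the threshold, we determine the capacity only to within one bit.

The converse of \cite{GLE} in effect reveals the eavesdropper's channel
to the source while keeping the power fixed. With several antennas this
is loose, because the source could then steer its beam. One has to show
instead that independent Gaussian noise is the best jamming signal. For
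non-Gaussian inputs this is false in general \cite{SV}, and a good code
stops looking Gaussian at its decoding threshold \cite{MGS}. Under
Rayleigh fading, some eavesdropper states lie arbitrarily close to that
threshold. We prove that whatever a code gains against these states is,
after averaging, of second order in its distance from the artificial
noise scheme, uniformly in the block length. It is then outweighed by
what the code loses against the typical states.

Our tools are the relations between information and estimation
\cite{GSV,PV} and the Ornstein--Uhlenbeck interpolation of entropy
\cite{Barron}. The monotonicity used in Lemma~\ref{lem:weak} was
suggested by F\"ollmer's representation of relative entropy, as developed
by Lehec \cite{Lehec}. Lemma~\ref{lem:penalty} uses a conditional form of
the familiar subadditivity bound for a sum and a difference (see
\cite{MNT}).

\section{System Model}
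Let $1\le n_e<n_t$ and $d=n_t-1$. In a coherence interval of $T$ channel
uses, the source sends $X\in\mathbb{C}^{n_t\times T}$, and the
destination and the eavesdropper receive
\[ Y=h^\dagger X+N_M,\qquad Z=GX+N_E . \]
The entries of $N_M$, $N_E$ and $G\in\mathbb{C}^{n_e\times n_t}$ are
i.i.d.\ $\mathcal{CN}(0,1)$. Any other variance of $G$ can be absorbed
into $h$ and the power. The vector $h$ is independent of $G$, and its
power gain $a=|h|^2$ has finite mean. The pairs $(h,G)$ are i.i.d.\
across intervals. The source and the destination know $h$, and the
eavesdropper knows both $h$ and $G$.

A code spans many intervals, may use a stochastic encoder, and has
expected power at most $\bar P$ per channel use. As in \cite{GLE}, a rate
is achievable if the error probability and the information leaked per
channel use both tend to zero. We write $C_T$ for the supremum of the
achievable rates, and $C_s=\lim_{T\to\infty}C_T$. Logarithms are natural.

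Rotate the transmit antennas so that $h$ lies along the first axis. Then
$X$ splits into its first row $S$ and the other $d$ rows $X_\perp$, and
$G=(g,G_\perp)$ keeps its distribution:
\[ Y=\sqrt a\,S+N_M,\qquad Z=gS+G_\perp X_\perp+N_E . \]
The artificial noise scheme gives power $p$ to $S$ and fills each row of
$X_\perp$ with independent white Gaussian noise of power $q$. The
eavesdropper's effective gain is then
\[ s=g^\dagger\Sigma^{-1}g,\qquad \Sigma=I+qG_\perp G_\perp^\dagger . \]
We define
\begin{equation}\label{eq:R}
F(a,p,q)=\E\big[\log(1+ap)-\log(1+sp)\big]^+,\qquad
R(a,P)=\max_{\substack{p,q\ge0\\ p+dq=P}}F(a,p,q),
\end{equation}
where $[x]^+=\max\{0,x\}$ is taken inside the expectation over $G$.

\section{Fixed Main Channel}
Here $h$ is constant and only the eavesdropper channel fades. We write
$\|X\|^2=\E\,\mathrm{tr}(XX^\dagger)$.

\begin{theorem}\label{thm1}
There is a constant $A$, depending only on $n_e$, such that the following
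holds whenever $a\ge A\log n_t$. For every $P>0$ there is a
$\lambda\ge0$ such that, for every $T$ and every pair $(V,X)$ independent
of $(G,N_M,N_E)$ with $\|X\|<\infty$,
\begin{equation}\label{eq:main}
I(V;Y)-I(V;Z|G)\le T\,R(a,P)+\lambda\big(\|X\|^2-TP\big).
\end{equation}
Consequently, for every $\bar P>0$ we have $C_T\le R(a,\bar P)$ for all
$T$, and
\[ C_s=R(a,\bar P). \]
\end{theorem}
\begin{proof}
Inequality (\ref{eq:main}) is proved in Appendix~\ref{appA}, and the
capacity statement is a special case of Theorem~\ref{thm2} below. The
plan is as follows. We expand the left side around the optimal artificial
noise scheme. The remainder is controlled by two quantities. The first,
$\cI$, measures how far the null space signal is from independent
Gaussian noise. The second, $m$, measures the randomness left in $S$ once
$V$ and the destination's signal are known. Eavesdropper states with
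$s\le ae^{-3}$ impose a penalty proportional to $\cI+m$. The other states
have exponentially small probability, and together they offer a gain of
at most $Cd^2e^{-ca}(\cI+m)$. The penalty wins when $a\ge A\log n_t$.
\end{proof}

We now describe the optimal division of power. Let
$F_1=\partial F/\partial p$ and $F_2=d^{-1}\partial F/\partial q$. A
maximizer in (\ref{eq:R}) has $p>0$ and satisfies
\begin{equation}\label{eq:kkt}
F_2\le F_1,\qquad q\,(F_1-F_2)=0 .
\end{equation}
The proof of (\ref{eq:main}) uses only these conditions, with
$\lambda=F_1$. They are therefore also sufficient when $a\ge A\log n_t$.
In particular, beamforming without artificial noise achieves the secrecy
capacity if and only if
\[
\E\left[\frac{(1+\bar P)|g|^2}{1+\bar P|g|^2}\,\middle|\,|g|^2<a\right]
\le\frac{a}{1+a\bar P}.
\]
For a single-antenna eavesdropper, $\Pr(s>x)=e^{-x}(1+qx)^{-d}$, and the
secrecy capacity becomes
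\[
C_s=\max_{p+dq=\bar P}\int_0^a\left(1-\frac{e^{-x}}{(1+qx)^{d}}\right)
\frac{p\ud x}{1+px}.
\]

\section{Fading Main Channel}
We now let $h$ have an arbitrary distribution.

\subsection{Optimal Power Allocation}
Let
\[ R_{AN}=\sup_{\E P(a)\le\bar P}\E\,R\big(a,P(a)\big). \]

\begin{theorem}\label{thm2}
For every distribution of $h$, every $\bar P>0$ and every $T$,
\[
C_T\le R_{AN}+\Pr(a<A\log n_t)\,\log2,\qquad\text{and}\qquad
\liminf_{T\to\infty}C_T\ge R_{AN}.
\]
In particular, $C_s=R_{AN}$ if $a\ge A\log n_t$ almost surely.
\end{theorem}
\begin{proof}
The details are in Appendix~\ref{appB}. Beamforming and artificial noise
create a scalar channel with eavesdropper gain $s$, to which we apply the
variable rate scheme of \cite{GLE}. The converse uses (\ref{eq:main}) in
the states with $a\ge A\log n_t$. In the other states, it gives the
eavesdropper's signal to the destination, which costs at most one bit.
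\end{proof}

Suppose that $a\ge A\log n_t$ almost surely. By (\ref{eq:main}) and
achievability, $R(a,\cdot)$ has a supporting line at every $P>0$, so it
is concave. The optimal policy is thus described by one multiplier
$\lambda$, chosen to meet the power constraint. The source is silent when
$\E_g[a-|g|^2]^+\le\lambda$. Otherwise it chooses $(p,q)$ so that
$F_1=\lambda$ and (\ref{eq:kkt}) holds, and transmits at rate
$\log(1+ap)$.

\subsection{Large Arrays}
Suppose that $|h_i|^2=\bar\gamma$ for all $i$, as for a line-of-sight
main channel. Then $a=\bar\gamma n_t$. For any $\bar\gamma>0$ and any
$n_e$, the scheme is therefore exactly optimal at all SNRs once $n_t$
exceeds a finite value. This includes the case where every eavesdropper
link is much stronger on average than every legitimate link. If instead
the $h_i$ are i.i.d.\ $\mathcal{CN}(0,\bar\gamma)$, then
$\Pr(a<x)\le(x/\bar\gamma)^{n_t}/n_t!$, and the loss is at most
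\[ \left(\frac{eA\log n_t}{\bar\gamma\,n_t}\right)^{n_t} \]
bits per channel use, uniformly in the SNR.

\section{Conclusions}
We have found the secrecy capacity of the multi-antenna slow fading
channel with main channel CSI, at every SNR, when the main channel gain
is above a threshold that is logarithmic in the number of antennas.
Beamforming, null space artificial noise and rate adaptation together are
optimal. Nothing is gained by structured jamming, by jamming that depends
on the message, or by noise in the direction of the destination. The
exact capacity remains open below the threshold, for $n_e\ge n_t$, and
for finite coherence lengths.

\appendix
\section{Proof of Theorem~\ref{thm1}}\label{appA}
Throughout, $c$ and $C$ are positive constants that depend only on $n_e$
and may change from line to line, and $a$ is larger than such a constant.
Fix a maximizer $(p,q)$ in (\ref{eq:R}).

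\subsection{Reduction to one eavesdropper antenna}
Let $\phi=\Sigma^{-1}g/|\Sigma^{-1}g|$. Replacing $Z$ by $\phi^\dagger Z$
can only lower $I(V;Z|G)$. We may therefore assume that
\[
Z=\sqrt\gamma\,S+\sqrt r\,X_u+N,\qquad
\sqrt\gamma=\phi^\dagger g,\qquad \sqrt r\,u=\phi^\dagger G_\perp,\qquad
X_u=uX_\perp,
\]
where $u$ is a unit row vector. By unitary invariance, $u$ is uniform and
independent of $(\gamma,r)$. With $v=1+rq$, we have $s=\gamma/v$ and
$\partial s/\partial q=-sr/v$. Hence
\begin{equation}\label{eq:F12}
F_1=\E\Big[\frac a{1+ap}-\frac s{1+sp};\ s<a\Big],\qquad
F_2=\E\Big[\frac r{dv}\,\frac{sp}{1+sp};\ s<a\Big].
\end{equation}

\begin{lemma}\label{lem:law}
Let $k=n_e-1$. The densities $f(r)$ and $f(\gamma|r)$ satisfy
\[
c\min(1,\gamma^k)e^{-\gamma}\le f(\gamma|r)\le C\max(1,\gamma^k)e^{-\gamma},
\qquad
c\le\frac{f((1+t)r)}{f(r)(1+t)^{d-1}e^{-rt}}\le C
\]
for $|t|\le1/2$. Moreover, $\E r^2\le Cd^2$.
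\end{lemma}
\begin{proof}
Substitute $g=\Sigma x$, with Jacobian $(\det\Sigma)^2$, and write
$x=|x|\phi$. Rotate so that $\phi$ is the first basis vector and the
first row of $G_\perp$ is $(\sqrt r,0,\dots,0)$. Write the other rows as
$(y,G')$, with $y\in\mathbb{C}^k$. With $\chi=\gamma rq^2/v^2$, we have
\[
\gamma=|x|^2v^2,\qquad |g|^2=\gamma+\chi|y|^2,\qquad
\det\Sigma=v\det\big(I+qG'G'^\dagger+qyy^\dagger/v\big).
\]
Integrating over $y$ and $G'$ shows that the density of $(\gamma,r)$ is
proportional to
\[
e^{-\gamma-r}r^{d-1}\Big(\frac{\gamma}{v^2+\gamma rq^2}\Big)^{k}\,
\E\big[\det(I+qG'G'^\dagger+\tilde q\,yy^\dagger)^2\big],
\qquad \tilde q=\frac q{v(1+\chi)}\in[0,q].
\]
The last expectation increases with $\tilde q$. At $\tilde q=q$, the
Cauchy--Binet formula writes the determinant as a sum of nonnegative
terms, each involving at most $k$ of the $d$ columns of $(y,G')$. So
$d-k$ times the determinant is at most the sum of the $d$ determinants
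obtained by deleting one column. Each of these is distributed as the
determinant at $\tilde q=0$. Since $k<d$, the expectation varies by a
factor of at most $d^2/(d-k)^2\le n_e^2$.

The $k$-th power, divided by its value at $\gamma=1$, lies between
$\min(1,\gamma^k)$ and $\max(1,\gamma^k)$. This gives the first claim. It
also shows that $f(r)$ is, up to bounded factors, proportional to
$r^{d-1}e^{-r}(v^2+rq^2)^{-k}$. The last factor is nonincreasing in $r$
and drops by a factor of at most $4^k$ when $r$ doubles. The other two
claims follow.
\end{proof}

\subsection{Expansion around the Gaussian scheme}
Identify $\mathbb{C}^T$ with $\mathbb{R}^n$, $n=2T$, and multiply all
signals by $\sqrt2$. The right side of (\ref{eq:main}) becomes
$\frac n2R+\frac\lambda2(\|X\|^2-nP)$. Each occurrence of $N$ denotes a
fresh standard Gaussian vector, and $\langle U,U'\rangle=\E\,U\cdot U'$.
For fixed $(r,u)$ and $t>-1$, let
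\[
Y_\alpha=\sqrt\alpha\,S+N,\qquad B_t=\sqrt r\,X_u+\sqrt{1+t}\,N,\qquad
Z_{\gamma,t}=\sqrt\gamma\,S+B_t .
\]
Under the \emph{reference law}, $S$ and $X_u$ are independent, white and
Gaussian, with variances $p$ and $q$. For any linear combinations of
$S$, $X_u$ and noise, $D(\cdot)$ is the relative entropy of their true
joint law with respect to their reference law. Put $D_Y=D(Y_a)$. By data
processing, $D(Y_\alpha)\le D_Y$ for $\alpha\le a$.

Let $(N_\alpha)$ be an independent Brownian motion. Let $\cG_\alpha$ be
generated by $V$ and the observations $\alpha'S+N_{\alpha'}$,
$\alpha'\le\alpha$. For inference about $X$, this is equivalent to
$(V,Y_\alpha)$. Define
\[
m(\alpha)=\|S-\E[S|\cG_\alpha]\|^2,\qquad M(\alpha)=\int_\alpha^am(\alpha')\ud\alpha'.
\]
The function $m(\alpha)$ is nonincreasing, and
$I(S;Y_\alpha|V)=\frac12\int_0^\alpha m$ by \cite{GSV}. Unless stated
otherwise, $\cG=\cG_a$, $m=m(a)$ and $\xi=S-\E[S|\cG]$.

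Let $\cD_\gamma(t)$ and $J_\gamma(t)$ be the relative entropy and the
relative Fisher information of $\sqrt\gamma\,\xi+B_t$ given $\cG$, with
respect to $\mathcal N(0,(v+t)I)$, averaged over $\cG$. Write $\cD=\cD_0$
and $J=J_0$. De Bruijn's identity gives
\[ \cD_\gamma(t)=\frac12\int_t^\infty J_\gamma . \]
The relative score times $v+t$ is a reverse martingale in $t$, so
$(v+t)^2J_\gamma(t)$ is nonincreasing. Also, $J$ can only increase when
$\cG$ is enlarged by further observations of $S$. Finally, for $\eta>0$,
\begin{equation}\label{eq:shift}
\cD_\gamma(t+\eta)\le\cD_{\gamma'}(t)
+\frac{(\sqrt\gamma-\sqrt{\gamma'})^2\,m}{2\eta}.
\end{equation}
To see this, apply the chain rule and convexity to the pair
$\sqrt{\gamma'}\xi+B_t$ and $(\sqrt\gamma-\sqrt{\gamma'})\xi+\sqrt\eta N$,
and then add the two vectors. The two main quantities are
\[
K(\gamma,t)=D(Z_{\gamma,t})-\cD_\gamma(t),\qquad
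\cI=\E_{r,u}\int_{4w}^{1/2}tJ(t)\ud t,\quad\text{where } w=\frac1{32+d+r}.
\]
Since $J$ is nonincreasing, $\E J(1)\le C\cI$.

Let $\Delta=I(V;Y_a)-I(V;Z_{\gamma,0})$. For $\alpha\le a$, we have
$I(V;Z_{\gamma,0})\ge I(\cG_\alpha;Z_{\gamma,0})-I(S;Y_\alpha|V)$.
Therefore
\begin{equation}\label{eq:acc1}
\Delta\le I(S;Y_a)-I(\cG_\alpha;Z_{\gamma,0})-\tfrac12M(\alpha).
\end{equation}
Write each differential entropy as a Gaussian cross entropy minus a
relative entropy. The terms that are linear in $X_u$ vanish on averaging
over $u$, and $\E_u\|X_u\|^2=\|X_\perp\|^2/d$. We obtain
\begin{equation}\label{eq:acc2}
\E_u\Delta\le\Lambda+\E_u\big[K(\gamma,0)-D_Y\big]
+\tfrac12s\,m(\alpha)-\tfrac12M(\alpha),
\end{equation}
where $K$ is computed with $\cG_\alpha$, and
\begin{align*}
\Lambda={}&\frac n2\log\frac{1+ap}{1+sp}
+\frac12\Big(\frac a{1+ap}-\frac s{1+sp}\Big)\big(\|S\|^2-np\big)\\
&+\frac r{2dv}\,\frac{sp}{1+sp}\big(\|X_\perp\|^2-ndq\big).
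\end{align*}
We will use (\ref{eq:acc2}) when $s<a$ and (\ref{eq:acc1}) when $s>a$. By
(\ref{eq:kkt}) and (\ref{eq:F12}),
\[
\E[\Lambda;s<a]=\frac n2R(a,P)+\frac{F_1}2\big(\|X\|^2-nP\big)-\Gamma,
\qquad \Gamma=\frac{F_1-F_2}2\|X_\perp\|^2\ge0 .
\]
It is therefore enough to prove that
\begin{equation}\label{eq:goal}
\E\Delta-\E[\Lambda;s<a]-\Gamma\le0 .
\end{equation}

By (\ref{eq:F12}) and Lemma~\ref{lem:law}, $F_1\ge a/(1+ap)-C$ and
$F_2\le Cp$. So there is a $p_0\in(0,1]$, depending only on $n_e$, such
that $p\le p_0$ implies $F_1-F_2\ge2$. In that case $q=0$, and convexity
gives $\cD(0)\le r\|X_u\|^2/2$. Hence $\cI\le C\|X_\perp\|^2$, and
\begin{equation}\label{eq:low}
\Gamma\ge c\,\cI\qquad\text{if }p\le p_0 .
\end{equation}

\subsection{Two derivative formulas}
Fix $(r,u)$. In this subsection and in Lemmas~\ref{lem:thr}
and~\ref{lem:env}, we use the coordinates $s>0$ and $\tau\ge0$ given by
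$v+t=ve^\tau$ and $\gamma=s(v+t)$, and we normalize
\[ Z=\sqrt s\,S+B,\qquad B=B_t/\sqrt{v+t}. \]
The actual eavesdropper is at $\tau=0$. Let $\rho$ and $\rho_\cG$ be the
scores (gradients of the log density) of $Z$ and of $Z$ given $\cG$. Thus
$\rho=\E[\rho_\cG|Z]$. Define
\begin{align*}
b&=\rho_\cG+\E[B|Z,\cG], & \zeta&=\sqrt s\,\E[\xi|Z,\cG],\\
\delta&=\rho+Z/(1+sp), & \varepsilon&=\sqrt s\,\big(\E[S|Z,\cG]-\E[S|Z]\big).
\end{align*}
Then $\|\zeta\|^2\le sm$ and $\rho_\cG-\rho=\varepsilon+b-\E[b|Z]$.

We call a set $\{se^\tau=\text{const}\}$ a \emph{line}. Along a line, $Z$
follows the Ornstein--Uhlenbeck flow: the point
$(s',\tau')=(se^{-x},\tau+x)$ is realized by
$Z'=e^{-x/2}Z+\sqrt{1-e^{-x}}\,N$. The standard identities
$\rho'=e^{x/2}\E[\rho|Z']$ and $\E[N|Z']=-\sqrt{1-e^{-x}}\,\rho'$, and
their versions given $\cG$, yield
\begin{equation}\label{eq:mart}
b'=e^{-x/2}\,\E[b|Z',\cG],\qquad
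(1+s'p)\,\delta'=e^{-x/2}(1+sp)\,\E[\delta|Z'].
\end{equation}

The vector $Z$ is the output of a linear Gaussian channel whose input has
finite energy. Its entropies are therefore continuously differentiable in
the channel coefficients, and
$s\,\partial_sh(Z)=-\frac12\langle\sqrt sS,\rho\rangle$, and likewise
given $\cG$ \cite{PV}. Let $\partial_\ell=\partial_\tau-s\,\partial_s$ be
the derivative along a line. Using de Bruijn's identity for
$\partial_\ell$, we get
\begin{align*}
2\partial_\ell D(Z)&=-\|\delta\|^2, &
2s\,\partial_sD(Z)&=\big\langle\sqrt sS-\tfrac{sp}{1+sp}Z,\ \delta\big\rangle
=\langle\delta-b,\delta\rangle,\\
2\partial_\ell\cD_\gamma&=-\|b+\zeta\|^2, &
2s\,\partial_s\cD_\gamma&=\langle\zeta,b+\zeta\rangle,\\
2\partial_\ell I(\cG;Z)&=-\|\rho_\cG-\rho\|^2, &
2s\,\partial_sI(\cG;Z)&=\langle\varepsilon,\rho_\cG-\rho\rangle .
\end{align*}
Let $\theta\in[0,1]$. Along a path with
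$\mathrm{d}\log s/\mathrm{d}\tau=\theta$,
\begin{equation}\label{eq:dK}
2\frac{\mathrm{d}K}{\mathrm{d}\tau}
=\theta\|\delta\|^2-(1+\theta)\langle\delta,b\rangle+\|b\|^2
+(1-\theta)\langle\zeta,b\rangle-\theta\|\zeta\|^2 .
\end{equation}
Along a path with $\mathrm{d}\log s/\mathrm{d}\tau=-\theta$,
\begin{equation}\label{eq:dI}
-2\frac{\mathrm{d}I(\cG;Z)}{\mathrm{d}\tau}
=\theta\|\varepsilon\|^2+(1+\theta)\langle\varepsilon,b\rangle
+\|b-\E[b|Z]\|^2 .
\end{equation}
At $\theta=1$, the right side of (\ref{eq:dI}) is
$\|\rho_\cG-\rho\|^2\ge0$, and that of (\ref{eq:dK}) is
$\|\delta-b\|^2-\|\zeta\|^2\ge-sm$. Integrating the latter gives, for
$0\le t\le t'$,
\begin{equation}\label{eq:mono}
K(\gamma,t)\le K(\gamma',t')+\frac{\gamma'm}{2(v+t')},\qquad
\gamma'=\gamma\Big(\frac{v+t'}{v+t}\Big)^2 .
\end{equation}

\subsection{Eavesdroppers far below the decoding threshold}
Let $\eta\in(0,1]$ be a small constant, to be chosen later, and put
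\[ \err(\gamma)=(9\gamma/a+\eta)J(1)+6\gamma m/\eta . \]
Let $O=\frac a2S+N_{a/2}$ and $O'=\frac a2S+N_a-N_{a/2}$. These are
$\cG$-measurable observations of $S$, each at gain $a/2$, and
$D(O,O')=D_Y$.

\begin{lemma}\label{lem:weak}
If $0\le t\le2$ and $\gamma\le av/18$, then
\[
K(\gamma,t)\le D_Y+\err(\gamma),\qquad
D(O,Z_{\gamma,t})-\cD_\gamma(t)\le D_Y+\err(\gamma).
\]
For $\alpha\in[a/2,a]$, the first bound also holds with $\cG_\alpha$ and
$m(\alpha)$ in place of $\cG$ and $m$, and with the same $J(1)$.
\end{lemma}
\begin{proof}
Apply (\ref{eq:mono}) with $t'=2v$. Then $\gamma'\le9\gamma$, and the
cost is at most $3\gamma m/2$. Let $\nu=2\gamma'/a\le v$. Under both
laws, $Z_{\gamma',2v}$ is distributed as a multiple of $O$ plus
$B_{2v-\nu}$. Data processing and the chain rule give
\[ D(Z_{\gamma',2v})\le D(O)+\cD(2v-\nu). \]
By (\ref{eq:shift}),
$\cD_{\gamma'}(2v)\ge\cD(2v+\eta)-9\gamma m/(2\eta)$. Also,
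$\cD(2v-\nu)-\cD(2v+\eta)\le(\nu+\eta)J(1)/2$. Hence
$K(\gamma,t)\le D(O)+\err(\gamma)$, which gives the first bound. The same
argument applies to $\cG_\alpha$, which contains $O$ and has a smaller
$J$.

For the second bound, condition on $O$. Under the reference law, $S$ is
still white Gaussian and independent of $X_u$, with a mean that we can
subtract. Repeat the argument with $O'$ in the role of $O$, and average
over $O$. This gives
$D(Z_{\gamma,t}|O)-\cD_\gamma(t)\le D(O'|O)+\err(\gamma)$. Now add $D(O)$.
\end{proof}

The next lemma shows that a non-Gaussian jamming signal cannot serve two
neighboring eavesdroppers at once.

\begin{lemma}\label{lem:penalty}
Suppose that $p>p_0$. For each $r$ there is a probability density
$\bar f_r\le2$ on $[1/4,16]$ such that, for all $u$,
\[
\int K(\gamma,0)\bar f_r(\gamma)\ud\gamma\le
D_Y+\err(9)+Cm\log\frac1w-c\int_{4w}^{1/2}tJ(t)\ud t .
\]
\end{lemma}
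\begin{proof}
Let $\kappa=(90+10/p_0)^{-1}$. Take $x\in[2,3]$ and $t\in(0,1]$, and put
$\nu=2t/a\le\kappa t$. Let $U=Z_{x^2,t-\nu}$ and $U'=(2\sqrt t/a)O$. Thus
$U'$ is $\sqrt t\,S$ plus noise of variance $\nu$, and $U\pm U'$ is
distributed as $Z_{\gamma_\pm,t}$ with $\gamma_\pm=(x\pm\sqrt t)^2$.

Let $\tilde U=U+\sqrt\sigma N$. All variances in this paragraph are per
coordinate and under the reference law. The difference
$\Var(U|\tilde U)-\Var(U'|\tilde U)$ is negative at $\sigma=0$ and
positive for large $\sigma$. Choose $\sigma$ so that it vanishes. Then
$U+U'$ and $U-U'$ are independent given $\tilde U$ under the reference
law. Moreover,
\[
\sigma\ge\Var(U|\tilde U)=\Var(U'|\tilde U)\ge\Var(U'|U)
=\nu+t\,\Var(S|U)\ge\nu+10\kappa t .
\]

Since $I(U+U';U-U'|\tilde U)\ge0$ under the true law,
\[
D(U+U',\tilde U)+D(U-U',\tilde U)\le D(U,U',\tilde U)+D(\tilde U).
\]
Data processing and Lemma~\ref{lem:weak} now give
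\begin{align*}
D(Z_{\gamma_+,t})+D(Z_{\gamma_-,t})
&\le D(O,U)+D(Z_{x^2,(1+10\kappa)t})\\
&\le2D_Y+2\err(9)+\cD_{x^2}\big((1-\kappa)t\big)+\cD_{x^2}\big((1+10\kappa)t\big).
\end{align*}
By (\ref{eq:shift}),
$\cD_{\gamma_\pm}(t)\ge\cD_{x^2}((1+\kappa)t)-m/(2\kappa)$. Therefore
\[
\sum_\pm K(\gamma_\pm,t)\le2D_Y+2\err(9)+\frac m\kappa
+\frac12\int_{(1-\kappa)t}^{(1+\kappa)t}J_{x^2}
-\frac12\int_{(1+\kappa)t}^{(1+10\kappa)t}J_{x^2}.
\]
Integrate over $t\in(0,1]$. A point $t'\le1+\kappa$ lies in the first
interval for a set of $t$ of measure at most $3\kappa t'$, and in the
second for a set of measure at least $7\kappa t'$. Larger points never
lie in the first interval. So the last two terms contribute at most
$-2\kappa\int_0^1tJ_{x^2}(t)\ud t$. Using (\ref{eq:shift}) twice,
\begin{align*}
\int_0^1tJ_{x^2}(t)\ud t&=2\int_0^1\big[\cD_{x^2}(t)-\cD_{x^2}(1)\big]\ud t\\
&\ge2\int_w^{1/4}\Big[\cD(2t)-\cD(\tfrac12)-\frac{Cm}t\Big]\ud t
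\ge\frac14\int_{4w}^{1/2}tJ(t)\ud t-Cm\log\frac1w .
\end{align*}
Finally, (\ref{eq:mono}) gives $K(\gamma,0)\le K(\gamma_\pm,t)+8m$ for
$\sqrt\gamma=(x\pm\sqrt t)/(1+t/v)$. If $x$, $t$ and the sign are
independent and uniform, this $\gamma$ lies in $[1/4,16]$ and has a
density of at most $2$. Take $\bar f_r$ to be that density.
\end{proof}

\subsection{Eavesdroppers near or above the decoding threshold}
For fixed $(r,u)$, let
\[
\cE(s)=\begin{cases}
[K(sv,0)-D_Y]^+, & s<a,\\
[I(S;Y_a)-I(\cG;Z_{sv,0})]^+, & s>a .
\end{cases}
\]
Applying the Cauchy--Schwarz inequality in (\ref{eq:dK}) and
(\ref{eq:dI}) for each $s$ separately would produce a factor
$1/|\log(s/a)|$, which is not integrable. We avoid this by averaging
along lines first.

\begin{lemma}\label{lem:thr}
Let $j$ be an integer and $s_+=ae^{j+1}$. Suppose that
$\|b\|\le\beta(\tau)$ for all $s\le s_+$ and $\tau\ge0$, where $\beta$ is
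continuous and nonincreasing and $L=\int_0^\infty\beta<\infty$. Then
\[ \int_{s_+/e}^{s_+}\cE(s)\,\frac{\mathrm{d}s}s\le C\,(L^2+s_+m). \]
\end{lemma}
\begin{proof}
By increasing $\beta$ slightly, we may assume that $L>0$. Define the
margin $z\in[0,1]$, a function $\Phi$ and a vector $U$ by
\[
\begin{array}{llll}
s=s_+e^{-z}, & \Phi=K, & U=\delta, & \text{if }j<0,\\[2pt]
s=s_+e^{z-1}, & \Phi=-I(\cG;Z), & U=\sqrt s\,(S-\E[S|Z]), & \text{if }j\ge0 .
\end{array}
\]

\emph{Paths.} Let $\ell(\tau)=\beta(\tau/2)/(2L)$. This function is
nonincreasing with integral $1$, so $\tau\ell(\tau)\le1$. From each
initial margin $x\in(0,1)$ at which $\cE>0$, follow the path
\[
z(\tau)=x-\tau\quad\Big(\tau\le\frac{2x}3\Big),\qquad
z(\tau)=\frac x3\exp\Big(-\int_{2x/3}^\tau\ell\Big)\quad\Big(\tau\ge\frac{2x}3\Big).
\]
Its speed is $\theta=1$ in the first phase and $\theta=z\ell\le1/2$ in
the second, and $\int\theta\ud\tau\le1$. As $\tau\to\infty$, the
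coefficient of $X_u$ tends to zero, and $Z$ tends to $Y_{s}$ for some $s$
on the same side of $a$ as the starting point. If $j<0$, the limit of
$\Phi$ is therefore at most $D_Y$. If $j\ge0$, it is at most
$-I(\cG;Y_a)\le-I(S;Y_a)+am/2$, and $a\le s_+$. It remains to show that
the integral of $2\,\mathrm{d}\Phi/\mathrm{d}\tau$ over $\tau$ and $x$ is
at least $-C(L^2+s_+m)$.

In the first phase, $2\,\mathrm{d}\Phi/\mathrm{d}\tau\ge-\theta s_+m$. In
the second phase, $\partial z/\partial x\ge1/(3e)$. So the measure
$\mathrm{d}x\,\mathrm{d}\tau$ on the second phases becomes
$\omega(z,\tau)\,\mathrm{d}z\,\mathrm{d}\tau$, where $\omega\le9$ and
$\omega$ vanishes unless $z\le\min(\tau/2,1/3)$.

\emph{Lines.} Index the lines by the time $\tau_*$ at which they have
$z=0$. Then $\tau=\tau_*+z$ if $j<0$, and $\tau=\tau_*-z$ if $j\ge0$. On
each line, consider the segment $0\le z\le\min(\tau/2,1/3)$. Let $\tau_0$
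be its earliest time and $b_0$ the vector $b$ there. On the segment,
\[
\tfrac23\tau_*\le\tau_0\le\tau\le2\tau_0,\qquad
\tau-\tau_0\le\tfrac13,\qquad \ell(\tau)\ge\frac{\beta(\tau_0)}{2L}.
\]
Realize the whole segment by one Ornstein--Uhlenbeck process. Note that
when $j\ge0$, the vector $U-\varepsilon$ is orthogonal to $\varepsilon$
and has squared norm at most $sm$. By the first identity in
(\ref{eq:mart}), both (\ref{eq:dK}) and (\ref{eq:dI}) then give
\begin{equation}\label{eq:both}
2\frac{\mathrm{d}\Phi}{\mathrm{d}\tau}\ge
\theta\|U\|^2+\psi\langle U,b_0\rangle
-2\sqrt{s_+m}\,\beta(\tau_0)-\theta s_+m,
\end{equation}
with a deterministic coefficient $|\psi|\le2$.

For two points of the segment with margins $z'<z$, we claim that
\[ 0\le\langle U_z,U_{z'}\rangle\le2\|U_z\|^2 . \]
If $j<0$, then $z$ is the noisier point, and the claim follows from the
second identity in (\ref{eq:mart}). If $j\ge0$, then $z$ is the less
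noisy point. Its estimation error is orthogonal to both estimates of $S$,
so the inner product equals $e^{-(z-z')/2}\|U_z\|^2$. Thus, with
$H=\int\omega z\|U_z\|^2\ud z$,
\[
\Big\|\int\omega\psi U_z\ud z\Big\|^2
\le16\int\omega\|U_z\|^2\Big(\int_0^z\omega\ud z'\Big)\ud z\le144H .
\]
Since $\int\omega\ud z\le3$, the first three terms of (\ref{eq:both}),
integrated against $\omega\ud z$ along the segment, total at least
\[
\beta(\tau_0)\Big[\frac H{2L}-12\sqrt H-6\sqrt{s_+m}\Big]
\ge-\beta(\tfrac23\tau_*)\big[72L+6\sqrt{s_+m}\big].
\]
Integrating over $\tau_*$ gives at least $-108L^2-9L\sqrt{s_+m}$. The
terms $-\theta s_+m$ from both phases total at least $-s_+m$.
\end{proof}

\begin{lemma}\label{lem:env}
Let $\cW=\int_{-w}^{1/2}(w+t^2/w)J(t)\ud t$. In Lemma~\ref{lem:thr}, one
can choose $\beta$ so that
\[ L^2\le Cv\big(\cW+s_+v\,m/w^2\big). \]
\end{lemma}
\begin{proof}
The vector $B$ contains independent noise of variance at least $1/v$.
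Move a part $w/v$ of it to the signal:
\[
Z=Z_1+Z_2,\qquad Z_1=\sqrt s\,S+\sqrt{w/v}\,N,\qquad
Z_2=\frac{B_{t'}}{\sqrt{ve^\tau}},\qquad v+t'=(v-w)e^\tau .
\]
Let $\rho_2$ be the score of $Z_2$ given $(Z_1,\cG)$. Then
$\rho_\cG=\E[\rho_2|Z,\cG]$, and the conditional mean of
$\sqrt{w/v}\,N$ given $(Z,\cG)$ is $-(w/v)\rho_\cG$. Hence
\[ b=\E\big[(1-w/v)\rho_2+Z_2\,\big|\,Z,\cG\big]. \]
Let $J^+$ be the version of $J$ in which $\cG$ is enlarged by a fresh
observation $Y_\alpha$ with $\alpha=s_+v/w$. The vector $Z_1$ is a
degraded form of this observation. We can therefore take
$\beta(\tau)=\sqrt{(v+t')J^+(t')}$, which is continuous and
nonincreasing. Since $(v+t)^2J^+(t)$ is nonincreasing,
\[
L=\int_{-w}^\infty\sqrt{\frac{J^+(t)}{v+t}}\ud t
\le\sqrt2\int_{-w}^{1/2}\sqrt{J^+}+2\sqrt{(v+\tfrac12)J^+(\tfrac12)}
\le C\sqrt v\int_{-w}^{1/2}\sqrt{J^+}.
\]
As $\int_{\mathbb R}(w+t^2/w)^{-1}\ud t=\pi$, the Cauchy--Schwarz
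inequality gives $L^2\le Cv\int_{-w}^{1/2}(w+t^2/w)J^+(t)\ud t$. To
finish, note that $w+t^2/w\le1/w$ on this range, that $J^+\ge J$, and
that
\[
\int_{-w}^\infty(J^+-J)=2I(Y_\alpha;B_{-w}|\cG)\le2I(Y_\alpha;S|\cG)\le\alpha m .
\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:rad}
$\E_{r,u}\cW\le Cd\,\cI$.
\end{lemma}
\begin{proof}
By scaling, for fixed $u$ we have $J(t)=\hat J(r/(1+t))/(1+t)$ for a
single function $\hat J\ge0$. Substitute $r=(1+t)y$ in both expectations,
and put $\mu=32+d+y$ and $Q(t)=(1+t)^{d-1}e^{-yt}$. For $|t|\le1/2$ we
have $\mu/2\le1/w\le2\mu$, and $1/w\ge\mu$ when $t\ge0$. By
Lemma~\ref{lem:law}, it suffices to show for every $y>0$ that
\[
\int_{-2/\mu}^{1/2}\Big(\frac1\mu+\mu t^2\Big)Q(t)\ud t
\le Cd\int_{4/\mu}^{1/2}tQ(t)\ud t .
\]
The integral on the right is at least $c/\mu^2$, as the range
$[4/\mu,8/\mu]$ shows. On the left, the range $t\le4/\mu$ contributes at
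most $C/\mu^2$. On the remaining range, the integrand is at most
$2\mu t^2Q(t)$. If $y\ge2d+32$, then $Q(t)\le e^{-\mu t/4}$ there, and
the contribution is again at most $C/\mu^2$. Otherwise $\mu\le Cd$, and
the integrand is at most $Cd\,tQ(t)$.
\end{proof}

\subsection{Completion of the proof}
\emph{States with $s>ae^{-3}$.} Take $\alpha=a$ in (\ref{eq:acc1}) and
(\ref{eq:acc2}). Given $r$, the density of $\log s$ is
$\gamma f(\gamma|r)\le Ce^{-\gamma/2}$. By Lemmas~\ref{lem:thr}
and~\ref{lem:env}, these states contribute to the left side of
(\ref{eq:goal}) at most
\[
C\,\E\sum_{j\ge-3}\exp\Big(-\frac{ave^j}2\Big)\,
v\Big(\cW+\frac{ave^j\,m}{w^2}\Big)
\le Ce^{-ca}\,\E\Big[\cW+\frac m{w^2}\Big]
\le Cd^2e^{-ca}(\cI+m).
\]
The last step uses Lemmas~\ref{lem:law} and~\ref{lem:rad}.

\emph{States with $s\le ae^{-3}$.} Here $\gamma\le av/18$, so
Lemma~\ref{lem:weak} applies. We first extract a penalty for $m$. Suppose
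that $m>0$; otherwise put $\gamma_0=0$ and skip this paragraph. Let
$M_0=M(3a/4)\ge am/4$. Since $M'(\alpha)=-m(\alpha)$,
\[
\int_{a/2}^{3a/4}\frac{m(\alpha)}{M(\alpha)^{1+1/n_e}}\ud\alpha
\le n_eM_0^{-1/n_e}.
\]
So there is an $\alpha\in[a/2,3a/4]$ such that
\[
\gamma_0\,m(\alpha)\le\frac{n_eM(\alpha)}a,\qquad\text{where }
\gamma_0=\frac14\Big(\frac{M_0}{M(\alpha)}\Big)^{1/n_e}\le\frac14 .
\]
For $\gamma<\gamma_0$, use (\ref{eq:acc2}) and Lemma~\ref{lem:weak} with
this $\alpha$. If $a\ge C/\eta$, the terms involving $m(\alpha)$ and
$M(\alpha)$ add up to at most $-M(\alpha)/4$. By Lemma~\ref{lem:law},
$\Pr(\gamma<\gamma_0)\ge c\gamma_0^{n_e}$. These terms therefore
contribute at most $-cM_0$, which is at most $-cam/4$.

For $\gamma\ge\gamma_0$, take $\alpha=a$. If $p>p_0$, then
Lemma~\ref{lem:law} gives $f(\cdot|r)\ge c\bar f_r$. Apply
Lemma~\ref{lem:penalty} to the part $c\bar f_r$ of the distribution of
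$\gamma$, and Lemma~\ref{lem:weak} to the rest. This yields a term
$-c\,\cI$. If $p\le p_0$, apply Lemma~\ref{lem:weak} throughout; the term
$-c\,\cI$ then comes from (\ref{eq:low}).

We now add the contributions, using $\E[\gamma|r]\le C$,
$\E J(1)\le C\cI$ and $\E\log(1/w)\le C\log n_t$. The left side of
(\ref{eq:goal}) is at most
\[
\Big(-c+C\eta+\frac Ca+Cd^2e^{-ca}\Big)\cI
+\Big(-ca+\frac C\eta+C\log n_t+Cd^2e^{-ca}\Big)m,
\]
where $c$ and $C$ do not depend on $\eta$. Choose $\eta$ so that
$C\eta\le c/2$. Both brackets are then negative for $a\ge A\log n_t$, if
$A=A(n_e)$ is large enough. This proves (\ref{eq:goal}), and hence
(\ref{eq:main}). \qed

\section{Proof of Theorem~\ref{thm2}}\label{appB}
We return to the complex normalization and start with achievability. The
function $F$ is continuous and nondecreasing in each of its arguments. By
rounding $a$, $p(a)$ and $q(a)$ down, it suffices to treat finitely many
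triples $(a,p,q)$ and multiplex over them. The destination can add noise
to simulate the rounded gain.

Fix a triple and a rate $R_0<\log(1+ap)$. Let $S$ be uniform on a code of
length $T$, rate $R_0$ and power at most $p$, whose error probability at
the destination vanishes as $T\to\infty$. Let $X_\perp$ be independent
white Gaussian noise of power $q$ per row. Then
\[
I(S;Y)\ge T(R_0-o(1)),\qquad
I(S;Z|G)\le T\,\E\min\{R_0,\log(1+sp)\}.
\]
Regard each interval as one use of a memoryless wiretap channel with
input $S$. By \cite{CK}, the secrecy rate $[I(S;Y)-I(S;Z|G)]/T$ is
achievable. Letting $T\to\infty$ and then $R_0\to\log(1+ap)$ gives
$F(a,p,q)$.

For the converse, consider a code for a message $W$ over $\ell$
intervals, and write $\tilde Z_i=(Z_i,G_i)$. Fano's inequality, the
secrecy condition and the Csisz\'ar sum identity \cite{CK} bound its rate
$R_s$ by
\[
\ell TR_s\le\sum_{i=1}^\ell\big[I(W;Y_i|U_i)-I(W;\tilde Z_i|U_i)\big]+o(\ell),
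\qquad U_i=(h^\ell,Y^{i-1},\tilde Z_{i+1}^\ell).
\]
The triple $(U_i,W,X_i)$ is independent of $G_i$ and of the noise in
interval $i$. Choose $i$ uniformly, include it in $U$, and drop the
index. Let $P(a)$ be the average power given the main gain $a$, so that
$\E P(a)\le\bar P$. States with $P(a)=0$ contribute nothing.

If $a\ge A\log n_t$, apply (\ref{eq:main}) for each value of $U$, with
$V=W$ and $P=P(a)$. The linear term averages to zero, which leaves
$TR(a,P(a))$.

For any other $a$, let $p$ and $dq$ be the average powers of $S$ and
$X_\perp$ given $a$. Replace $Z$ by $\phi^\dagger Z$ as in
Appendix~\ref{appA}. Given $a$,
\[
I(W;Y|U)-I(W;Z,G|U)\le I(W;Y|Z,G,U)\le h(Y|Z,G)-T\log(\pi e).
\]
Bound $h(Y|Z,G)$ by the cross entropy with the reference law of $Y$ given
$Z$. This cross entropy depends only on second moments which, after
averaging over $u$, equal their reference values. The right side is
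therefore at most
\[
T\,\E\log\frac{1+(a+s)p}{1+sp}\le T\big(F(a,p,q)+\log2\big)
\le T\big(R(a,P(a))+\log2\big).
\]
Averaging over $a$ completes the proof. \qed

\end{document}
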